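\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
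\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}

\title[A trace inequality for all computable algebras]{A trace inequality which holds in every\\ computable von Neumann algebra\\ and fails in a type II$_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L10; Secondary: 03D80, 13J30, 22D55}

\begin{document}

\begin{abstract}
R\u adulescu showed that a non-commutative entire series has non-negative trace in all type II$_1$ algebras exactly when it is cyclically equivalent to a weak limit of sums of squares. He also showed that the Connes embedding conjecture amounts to saying that this can be tested on matrices. The conjecture is false. We prove that it remains false when matrices are replaced by all tuples of operators whose moments can be computed by an algorithm: a single polynomial has non-negative trace on every such tuple, and negative trace somewhere in a II$_1$ factor. The factor can be required to satisfy any recursively enumerable list of matrix trace inequalities.

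As a corollary, the tuples computable from an oracle suffice to test for sums of squares if and only if the oracle computes a completion of Peano arithmetic. We also obtain a finitely presented Kazhdan group whose von Neumann algebra embeds in no ultraproduct of computably presented tracial algebras. The proof uses none of the earlier disproofs of the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

In the language of moments, the embedding conjecture of Connes \cite{Co} reads:
\vskip4pt
{\it The joint moments of finitely many selfadjoint elements of a type {\rm II}$_1$ factor can be approximated by the joint moments of matrices.}
\vskip4pt

R\u adulescu \cite{Ra} gave it a dual form, modelled on Hilbert's $17$-th problem. He proved that a selfadjoint entire series in non-commuting variables has non-negative trace in all type II$_1$ algebras if and only if it is cyclically equivalent to a weak limit of sums of squares. The conjecture then says that matrices suffice to test this. Klep and Schweighofer \cite{KS} found a polynomial version.

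The conjecture was refuted by the theorem $\mathsf{MIP}^*=\mathsf{RE}$ \cite{JNVWY}. Goldbring and Hart \cite{GH} deduced that no enumerable set of axioms true in the hyperfinite factor forces embeddability. A second refutation, by non-hyperlinear groups, is due to Alekseev, Liu and Thom \cite{ALT}, \cite{Th}. Wang and Zhi \cite{WZ} have given explicit polynomial counterexamples.

These results leave open whether some larger supply of concrete algebras can take the place of the matrices. The closest result is that of Arulseelan and Manzoor \cite{AM}, based on Lin's theorem $\mathsf{MIP}^{\rm co}=\mathsf{coRE}$ \cite{Lin}: no \emph{single} computably presented algebra can do so. There the inequality that is missed depends on the algebra. Since computable algebras cannot be listed effectively, all of them together might still suffice. We prove that they do not.

We fix some terminology. A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state $\tau$. A selfadjoint polynomial $p(Y_1,\dots,Y_n)$ \emph{holds} in it if $\tau(p(X))\geq0$ for all tuples $X$ of selfadjoint elements. It is \emph{rational} if its coefficients lie in $\Q(i)$. A tuple $X$ is \emph{computable} if an algorithm returns each moment $\tau(X_{i_1}\cdots X_{i_l})$ to any requested precision. It is \emph{$O$-computable} if the algorithm may consult an oracle $O\subseteq\N$.

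For $\iota=0,1$ let $\Omega_\iota$ be the set of $j$ such that the $j$-th Turing machine, on input $j$, halts with output $\iota$. An oracle is of \emph{PA degree} if it computes a set containing $\Omega_1$ and disjoint from $\Omega_0$. It is equivalent to ask that it compute a complete consistent extension of Peano arithmetic, or a path through every infinite computable binary tree. Computable oracles are not of PA degree, and a random oracle is almost surely not. See \cite{JS} for these facts.

\begin{thm}\label{main}
Let $\Sigma$ be a recursively enumerable set, possibly empty, of rational polynomials which hold in all matrix algebras. There is a rational selfadjoint polynomial $p$ with the following properties.
\begin{itemize}
\item[(a)] $\tau(p(X))\geq0$ for every computable tuple $X$ in every tracial algebra. More precisely, if $\tau(p(X))<0$ and $X$ is $O$-computable, then $O$ is of PA degree.
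\item[(b)] There is a type {\rm II}$_1$ factor in which all members of $\Sigma$ hold and $p$ does not.
\end{itemize}
\end{thm}

The bound in (a) is sharp, and we obtain the following replacement for the statement that matrices suffice.

\begin{cor}\label{sharp}
For an oracle $O$ the following are equivalent.
\begin{itemize}
\item[(i)] Every selfadjoint entire series with non-negative trace on all $O$-computable tuples is cyclically equivalent to a weak limit of sums of squares.
\item[(ii)] $O$ is of PA degree.
\end{itemize}
\end{cor}

A tracial algebra is \emph{computably presented} if it has a generating sequence whose $*$-moments are computed by one algorithm. An example is $L(\Lambda)$ for any finitely generated group $\Lambda$ with solvable word problem, hyperlinear or not.

\begin{cor}\label{group}
There is a finitely presented group $\Gamma$ with property {\rm (T)} such that $L(\Gamma)$ has no trace preserving embedding into any tracial ultraproduct of computably presented algebras.
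\end{cor}

Finite systems of \emph{exact} constraints without computable solutions are classical, for tilings \cite{HM} and for groups \cite{Mi}. A strict trace inequality, however, enforces relations only up to a fixed error, and errors accumulate along a long computation. Our main step, Theorem~\ref{threshold}, corrects them as they arise. The data are stored in an approximate center, in a code to which the linearity test of Blum, Luby and Rubinfeld \cite{BLR} applies. Decoding may still fail on a small central piece at each step. To prevent this, we construct in Section~2 sets of moments that are closed under passing to almost central corners, and we work uniformly over such a set.

The use of property (T) to control almost representations goes back to Kun and Thom \cite{KT}, and is also the basis of \cite{ALT} and \cite{Th}. Our Kazhdan groups with large center are of the type used by de~Cornulier \cite{Cor}. The polynomial $p$ is explicit in terms of a presentation of $\Gamma$, except for one large coefficient that comes from a compactness argument. We do not know whether the algebras $L(\Lambda)$ of \emph{arbitrary} groups suffice to test for sums of squares.

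\section{Properties of the moments of almost representations}

Let $F$ be the free group on a finite set $S$. The \emph{law} of a tuple $u=(u_s)_{s\in S}$ of unitaries in a tracial algebra is the trace $a\mapsto\tau(a(u))$ on $C^*(F)$. Laws of other bounded tuples are defined likewise. We view a law as a point in a countable product of bounded intervals, the coordinates being the real and imaginary parts of the moments. Throughout, $\omega$ is a free ultrafilter on $\N$.

Call a subset of such a product \emph{effective} if it is a coordinate projection of the solution set of a recursively enumerable list of non-strict polynomial inequalities, with rational coefficients, in bounded variables. Effective sets are compact. The states of a universal $C^*$-algebra given by finitely many bounded generators and rational relations form an effective set, and so do its tracial states.

\begin{obs}\label{re}
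The rational polynomials which are strictly positive on an effective set $\cK$ can be enumerated, uniformly in a description of $\cK$. Indeed, by compactness positivity already follows from finitely many of the inequalities, and such implications are decidable by Tarski's theorem. In particular, if $\cK$ is empty we eventually find out. The same is true relative to an oracle.
\end{obs}

Fix a finite symmetric set $\cR\subseteq F$ of relators, and put $\df(u)=\max_{r\in\cR}\|u_r-1\|_2$. For $S'\subseteq S$ and a unitary representation of $F$ let
$$
T_{S'}=\frac12+\frac1{4|S'|}\sum_{s\in S'}(s+s^{-1}),\qquad
\cE_{S'}(\xi)=\langle\xi-T_{S'}\xi,\xi\rangle=\frac1{4|S'|}\sum_{s\in S'}\|s\cdot\xi-\xi\|^2 .
$$
Then $0\leq T_{S'}\leq1$. A tuple $u$ always acts by conjugation, $g\cdot\xi=u_g\xi u_g^*$. We say that $S'$ is \emph{Kazhdan} if there are $\kappa\in(0,1)$ and $C$ such that, in all unitary representations of $F$,
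\begin{equation}\label{kaz}
\cE_{S'}(T_{S'}\xi)\leq(1-\kappa)\cE_{S'}(\xi)+C\|\xi\|\max_{r\in\cR}\|r\cdot\xi-\xi\|.
\end{equation}
The constant $C$ may change from line to line.

\begin{lem}\label{gap}
{\rm (a)} Suppose $S'$ generates a group with property {\rm (T)} in a quotient $\Gamma_0$ of $F$. Then $S'$ is Kazhdan as soon as $\cR$ contains a certain finite set of relators of $\Gamma_0$.

{\rm (b)} Let $S'$ be Kazhdan, $\|\xi\|\leq1$, and $\|g^{-1}rg\cdot\xi-\xi\|\leq\beta$ for $r\in\cR$, $|g|\leq m$. Then
$$
\cE_{S'}(T_{S'}^m\xi)\leq(1-\kappa)^m+C\beta,\qquad
\|T_{S'}^m\xi-\xi\|\leq C\cE_{S'}(\xi)^{1/2}+Cm\sqrt\beta .
$$
\end{lem}

\begin{proof}
Drop the index $S'$ and put $\Delta=1-T$. By Ozawa's theorem \cite{Oz}, $\Delta^2-\kappa\Delta$ is a sum of hermitian squares in $\R[\Gamma_0]$ for some $\kappa>0$. In $\R[F]$ this identity holds up to finitely many multiples of terms $g(r-1)$, with $r$ a relator of $\Gamma_0$. Since $\Delta T^2\leq\Delta-\Delta^2$, this gives (a).

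In (b) we have $\|r\cdot T^j\xi-T^j\xi\|\leq\beta$ for $j\leq m$. Thus $\cE(T^j\xi)\leq(1-\kappa)^j\cE(\xi)+C\beta$. Now sum the inequalities $\|T^{j+1}\xi-T^j\xi\|\leq\cE(T^j\xi)^{1/2}$.
\end{proof}

If the relators act trivially, then $T_{S'}^m$ converges at a fixed geometric rate to the projection $E$ onto the $S'$-invariant vectors, and $\|\xi-E\xi\|\leq C\cE_{S'}(\xi)^{1/2}$.

For the rest of this section we assume that $S$ is Kazhdan, and write $T,\cE$ for $T_S,\cE_S$. A small defect is not inherited by corners. We therefore attach to an almost representation a device which cleans each corner afresh.

An \emph{$(m,\gamma)$-system} consists of a von Neumann algebra $N$ with a faithful normal semifinite trace $\Tr$, a unitary tuple $u$, a projection $h$ and a positive contraction $c$ in $N$, subject to two conditions. The first is the operator norm bound
\begin{equation}\label{clean}
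\|(u_{g^{-1}rg}-1)h\|\leq2^{-m}\qquad(r\in\cR,\ |g|\leq m).
\end{equation}
Put $\Phi(\xi)=T^m(h\xi h)$. The second is that for all $\xi\in L^2(N)$ the vector $\zeta=c\,\Phi(\xi)c$ satisfies
\begin{equation}\label{sys}
\cE(\zeta)+\|(1-c)\zeta\|_2^2+\|(1-h)\zeta\|_2^2\leq\gamma^2\|\xi\|_2^2 .
\end{equation}

\begin{lem}\label{exist}
For every $\gamma>0$ and all large $m$ there is $\eps>0$ with the following property. Every $u$ with $\df(u)\leq\eps$ is part of an $(m,\gamma)$-system, in a tracial algebra containing $W^*(u)$, with $\|1-h\|_2\leq\gamma$ and $\|1-c\|_2\leq\gamma$.
\end{lem}

\begin{proof}
Choose $\delta\in(0,1)$ and a smooth compactly supported real function $\chi$ with $|\chi'|\leq1$ and $\chi''=-3$ on $[-\delta,\delta]$. Choose $K$ with $5/K<\gamma^2$ and $4\|\chi''\|_\infty\sqrt{5/K}<1$.

Let $u$ and $m$ be arbitrary. Let $h$ be the spectral projection of $\sum_{r,|g|\leq m}|u_{g^{-1}rg}-1|^2$ for $[0,4^{-m}]$. Then \eqref{clean} holds. Put $\sigma=T^m(1-h)=1-\Phi(1)$. Among all selfadjoint contractions $b$ in tracial algebras $N\supseteq W^*(u)$, choose one that minimizes
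$$
\|b\|_2^2+\tau(\chi(x)),\qquad\text{where } x=3-K\sigma+\Phi(b).
$$
It exists because the laws of $(u,h,b)$ form a compact set.

The element $b_0=-\frac12\Phi^*(\chi'(x))$ has norm at most $\frac12$, and the derivative in the direction $b_0-b$ is $-2\|b_0-b\|_2^2$. So $b=b_0$ is an interior point of the unit ball. The second derivative then gives
\begin{equation}\label{second}
2\|z\|_2^2+\langle D\Phi(z),\Phi(z)\rangle\geq0\qquad(z=z^*\in L^2(N)).
\end{equation}
Here $D$ is the divided difference $(\chi'(s)-\chi'(t))/(s-t)$, evaluated at the left and right multiplications $L_x$ and $R_x$.

Let $c=\varphi(x)$, where $\varphi$ is continuous and non-decreasing, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. From $x\geq2-K\sigma$ we get $\tau(1_{(-\infty,1)}(x))\leq K\tau(\sigma)=K\tau(1-h)$. Hence for fixed $m$ both $\|1-h\|_2$ and $\|1-c\|_2$ tend to $0$ with $\df(u)$.

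It remains to prove \eqref{sys} for large $m$, uniformly in $u$. Take arbitrary data as above for each $m$; we omit the index $m$ and pass to the ultraproduct of the spaces $L^2(N)$. Call a quantity \emph{negligible} if it is $O(m^{-j})$ for all $j$. Call a bounded sequence $\xi$ \emph{regular} if $\cE(\xi)$, $\|(u_r-1)\xi\|_2$ and $\|\xi(u_r-1)\|_2$ are negligible for $r\in\cR$. Let $\cH$ be the closure of the regular sequences in the ultraproduct. It is closed under adjoints.

Suppose $\eta$ is a bounded sequence with $(u_{g^{-1}rg}-1)\eta$ and $\eta(u_{g^{-1}rg}-1)$ negligible, uniformly in $|g|\leq m$. By Lemma~\ref{gap}(b), $T^m\eta$ is regular. This applies to $\eta=h\xi h$ for every bounded sequence $\xi$, so $\Phi$ takes values in $\cH$. It also applies to $\eta=hah\xi$, for $\xi$ regular and $a$ bounded in operator norm. In that case $T^m\eta-\Phi(a)\xi$ is an average of vectors $(g\cdot hah)(g\cdot\xi-\xi)$ with $|g|\leq m$, hence negligible. So $\cH$ is invariant under $L_x$, and by adjoints under $R_x$.

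For $\xi\in\cH$ we have $T^m\xi=\xi$, and $T^m(\xi\xi^*)-\xi\xi^*\to0$ in $L^1$. Thus $\|(1-h)\xi\|_2^2=\langle\sigma\xi,\xi\rangle$. Since $K\sigma\leq4-x$, we obtain
\begin{equation}\label{holes}
\|(1-h)\xi\|_2^2\leq\frac5K\|\xi\|_2^2
\end{equation}
for all $\xi\in\cH$ whose spectral support for $L_x$ lies in $[-1,\infty)$.

We claim that $L_x$ has no spectrum in $(-\delta,\delta)$ on $\cH$. Otherwise take a unit vector $\xi\in\cH$ with spectral support in $[-\delta,\delta]$, and put $z=(\xi\xi^*)^{1/2}$. The map $\xi\mapsto z$ is equivariant and satisfies $\|az\|_2=\|a\xi\|_2$ for all $a$. By the Powers--St\o rmer inequality it is H\"older continuous on bounded sets. So it preserves regularity, and $z\in\cH$. The vector $z$ is selfadjoint, so its spectral support for both $L_x$ and $R_x$ lies in $[-\delta,\delta]$. Hence $Dz=-3z$. By \eqref{holes}, $\|\Phi(z)-z\|_2\leq\|hzh-z\|_2\leq2\sqrt{5/K}$. Now \eqref{second} gives $0\leq2-3+4\|\chi''\|_\infty\sqrt{5/K}$, which is false.

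By the claim, $L_c$ acts on $\cH$ as the spectral projection of $L_x$ for $[\delta,\infty)$. For any bounded sequence $\xi$ the vector $\zeta=c\,\Phi(\xi)c$ lies in $\cH$. So $\cE(\zeta)=0$, $(1-c)\zeta=0$, and \eqref{holes} applies to $\zeta$. As $5/K<\gamma^2$, and as the data and the ultrafilter were arbitrary, \eqref{sys} holds for all large $m$.
\end{proof}

\begin{prop}\label{her}
There are effective convex sets of laws $\cT_k$ and numbers $\eps_k>0$, for $k\geq2$, with the following properties.

{\rm (a)} If $\df(u)\leq\eps_k$, then the law of $u$ lies in $\cT_k$. The supremum of $\df$ on $\cT_k$ tends to $0$.

{\rm (b)} For each $k$ let $v$ be a tuple with law in $\cT_k$ and $z\in W^*(v)$ a projection. Suppose that, along $\omega$, $\lim\tau(z)>0$ and $\|[v_s,z]\|_2\to0$. Then for $\omega$-almost all $k$ there are a semifinite algebra $(N,\Tr)$, projections $q,q'\in N$ of finite trace with $\Tr q=1$ and $W^*(v)\subseteq qNq$, and a unitary tuple $v'$ in $q'Nq'$ with law in $\cT_k$, such that $\|q'-z\|_2\to0$ and $\|v'_s-v_sz\|_2\to0$.
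\end{prop}

\begin{proof}
Put $\gamma=k^{-2}$, and take $m\geq k$ and $\eps_k$ from Lemma~\ref{exist}. Let $\cT_k$ be the set of laws of unitary tuples $v$ in corners $qNq$ of $(m,\gamma)$-systems, where $0<\Tr q<\infty$ and
\begin{equation}\label{corner}
\sum_{s\in S}\|u_sq-v_s\|_2^2+\|(1-c)q\|_2^2+\|(1-h)q\|_2^2\leq\frac{\Tr q}k .
\end{equation}
Direct sums show that $\cT_k$ is convex. We normalize $\Tr q=1$.

To see that $\cT_k$ is effective, let $\mathfrak A$ be the universal $C^*$-algebra generated by unitaries $u_s$, projections $h,q$, a positive contraction $c$, and elements $v_s$ with $v_s^*v_s=v_sv_s^*=q$. The data above give a state $\psi=\Tr(q\cdot q)$ on $\mathfrak A$ which is tracial on $q\mathfrak Aq$ and has $\psi(q)=1$. Conversely, given such a state, let $N$ be the von Neumann algebra of its GNS representation. There $q$ has central support $1$, and $\psi$ is a faithful trace on $qNq$. It extends to a semifinite trace with $\Tr(aqb)=\psi(qbaq)$, and the span of $\mathfrak Aq\mathfrak A$ is dense in $L^2(N)$. Tested on rational vectors of this span, \eqref{clean}, \eqref{sys} and \eqref{corner} become an enumerable list of linear inequalities for $\psi$.

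(a) The first assertion is Lemma~\ref{exist}, with $q=1$ and $v=u$. Next, $\|u_s^*q-v_s^*\|_2=\|u_sq-v_s\|_2$. So $\|v_r-u_rq\|_2\leq|r|k^{-1/2}$, while $\|(u_r-1)q\|_2\leq2^{-m}+2k^{-1/2}$.

(b) Realize $v$ as in \eqref{corner}. Since $z\leq q$, we have $\cE(z)\to0$, and $hzh-z$ and $czc-z$ tend to $0$ in $L^2$. Lemma~\ref{gap}(b), applied to $hzh$ with $\beta=2^{1-m}$, shows that the positive contraction $\zeta=c\,\Phi(z)c$ satisfies $\|\zeta-z\|_2\to0$. Connes' inequality \cite[\S1.2]{Co} says that for positive $\zeta,\zeta'\in L^2(N)$,
$$
\int_0^\infty\|1_{(t,\infty)}(\zeta^2)-1_{(t,\infty)}(\zeta'^2)\|_2^2\,dt\leq\|\zeta-\zeta'\|_2\|\zeta+\zeta'\|_2 .
$$
Together with \eqref{sys}, it gives $t\in[\frac14,\frac12]$ such that $q'=1_{(t,\infty)}(\zeta^2)$ satisfies $\sum_s\|[u_s,q']\|_2^2\leq C\gamma$. Also $\|q'-\zeta\|_2\leq4\|\zeta-\zeta^2\|_2\to0$. Since $q'\leq4\zeta^2$, both $\|(1-c)q'\|_2$ and $\|(1-h)q'\|_2$ are at most $2\gamma$.

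Write $q'u_sq'=v'_s|q'u_sq'|$ with $v_s'$ unitary in $q'Nq'$. Then
$$
\|u_sq'-v_s'\|_2^2=2\Tr(q'-|q'u_sq'|)\leq2\Tr(q'-|q'u_sq'|^2)=\|[u_s,q']\|_2^2 .
$$
So the left side of \eqref{corner} for $(q',v')$ is at most $Ck^{-2}$, while $\Tr q'$ stays away from $0$. Thus the law of $v'$ is in $\cT_k$, and the two limits follow.
\end{proof}

\section{A group whose almost representations correct their own errors}

Let $G$ be a finitely presented group, $R=\F_2[G]$ its group ring over the field with two elements, and $n\geq22$ an even integer to be chosen later. We write $x_{ij}(\cdot)$ for elementary matrices and for Steinberg generators. We use the following known results.
\begin{itemize}
\item For a finitely generated ring $R$ and $l\geq3$, the groups $\EL_l(R)$ and $\EL_l(R)\ltimes R^l$ have property (T), where $R^l$ may consist of rows or of columns (\cite{EJ}, \cite{Ka}).
\item The Kazhdan constant of $\St_l(R)$, for the elements $x_{ij}(\alpha)$ with $\alpha$ equal to $1$ or to a ring generator, is at least $c_R/\sqrt l$, with $c_R>0$ independent of $l$ (\cite[\S6]{EJ}).
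\item For a finitely presented ring $R$ and $l\geq4$, the group $\St_l(R)$ is finitely presented (\cite{KM}).
\end{itemize}

Let $\Gamma_0\subseteq\GL_{n+4}(R)$ be the group of block matrices
$$
\begin{pmatrix}\EL_n(R)&*&*\\0&\EL_3(R)&*\\0&0&1\end{pmatrix},
$$
and $H_0$ the normal subgroup where the first diagonal block is the identity. The upper right block $R^n$ is central in $H_0$, and contains $y=x_{1,n+4}(1)$. The group $H_0$ is a product of finitely many subgroups of the form $\EL_3(R)\ltimes R^3$, so it has property (T). Hence so does $\Gamma_0$.

Let $S_H\ni y$ be a finite generating set of $H_0$. Let $S_L$ consist of the $x_{ij}(\alpha)$ with $i,j\leq n$, where $\alpha$ is $1$, a generator of $G$ or its inverse. Let $S_1\subseteq S_L$ be the part with $j\neq1$; it generates $\EL_{n-1}(R)\ltimes R^{n-1}$. Put $S=S_H\sqcup S_L$.

By Whitehead's lemma we can choose, for each generator $\sigma$ of $G$, a word $d_\sigma$ in $S_L$ representing $\diag(\sigma,\sigma,\sigma^{-2},1,\dots,1)$. Extend $w\mapsto d_w$ multiplicatively to all words $w$ in the generators of $G$ and their inverses, and put
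$$
y_w=d_w\,y\,d_w^{-1}\in F .
$$
In $\Gamma_0$ this is $x_{1,n+4}(w)$. If $w$ is a relator of $G$, then $d_w$ represents $\diag(1,1,g,1,\dots,1)$ with $g\in[G,G]$. This matrix lies in $\langle S_1\rangle$, again by Whitehead's lemma. Finally, let $g_2,g_3$ be words in $x_{12}(1),x_{21}(1)$ which send $e_1\in\F_2^n$ to $e_2$ and to $e_1+e_2$.

Each of the following conditions is implied by finitely many relations of $\Gamma_0$. We fix a finite symmetric set $\cR$ of such relations so that all of them hold for $\Gamma=\langle S\mid\cR\rangle$.
\begin{itemize}
\item[(R1)] $S$, $S_H$, $S_L$ and $S_1$ are Kazhdan.
\item[(R2)] $H=\langle S_H\rangle$ is normal, $y$ is central in $H$, and $y^2=1$.
\item[(R3)] $L=\langle S_L\rangle$ is a quotient of $\St_n(R)$, and the $x_{ij}(1)$ generate a copy of $\GL_n(\F_2)$ in it.
\item[(R4)] Each $d_\sigma$ normalizes $L_1=\langle S_1\rangle$ and commutes with $g_2,g_3$. For each defining relator $w$ of $G$ we have $d_w\in L_1$.
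\item[(R5)] $y$ commutes with $L_1$, and $y\,(g_2yg_2^{-1})(g_3yg_3^{-1})=1$.
\end{itemize}

The aim of this section is the following theorem. The point is that $\eps$ does not depend on the words involved.

\begin{thm}\label{threshold}
Let $n$ be large enough, depending on $G$. For every $\eta>0$ there are $\eps>0$ and a computable map $w\mapsto P_w\in\Q(i)[F]$ such that the following hold for all words $w,w'$ and all unitary tuples $u,u'$ of defect at most $\eps$ in a tracial algebra.
\begin{itemize}
\item[(a)] If $w=w'$ in $G$, then $\|P_w(u)-P_{w'}(u)\|_2\leq\eta$.
\item[(b)] If $\max_s\|u_s-u_s'\|_2\leq\eps$, then $\|P_w(u)-P_w(u')\|_2\leq\eta$.
\item[(c)] $\|P_w(u)-y_w(u)\|_2\leq(|w|+1)\eta$.
\end{itemize}
\end{thm}

We write $E_H,E_L,E_1$ for the projections onto the vectors fixed by $H,L,L_1$. Let $L^{(l)}\subseteq L$ be the column subgroup generated by all $x_{il}(\alpha)$, $i\ne l$, $\alpha\in R$. For $l\neq1$ it lies in $L_1$.

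\begin{lem}\label{avg}
There are numbers $\theta=\theta(G,n)$, tending to $0$ as $n\to\infty$, with the following property. In a unitary representation of $L$, let $\xi$ be the mean of at least $n/4$ vectors of norm at most $\rho$. If each $L^{(l)}$ fixes all but at most one of them, then $\|\xi-E_L\xi\|\leq\theta\rho$. If this is assumed only for $l\neq1$, then $\|\xi-E_1\xi\|\leq\theta\rho$.
\end{lem}

\begin{proof}
For the relevant $l$, the vector $\xi$ is within $4\rho/n$ of an $L^{(l)}$-fixed vector. The first assertion now follows from the bound on the Kazhdan constant. The group $L_1$ is the product of a quotient of $\St_{n-1}(R)$, to which the same bound applies, and the abelian normal subgroup $\prod_{l\geq2}x_{1l}(R)$. The projections $\pi_l$ onto the fixed vectors of $x_{1l}(R)$ commute. Hence $\|\xi-\prod_l\pi_l\xi\|^2\leq\sum_l\|\xi-\pi_l\xi\|^2\leq16\rho^2/n$.
\end{proof}

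Take $\cT_k$ from Proposition~\ref{her}, and put $\|a\|_{(k)}=\sup_{\tau\in\cT_k}\tau(a^*a)^{1/2}$ for $a\in C^*(F)$. For a bounded sequence $a=(a_k)$ put $\|a\|_\omega=\lim_\omega\|a_k\|_{(k)}$. Let $\cA$ be the $C^*$-algebra of bounded sequences modulo those with $\|a\|_\omega=0$. By the usual diagonal argument its unit ball is complete for $\|\cdot\|_\omega$.

A \emph{model} is a tracial ultraproduct $\prod_\omega M_k$ together with tuples in $M_k$ whose laws lie in $\cT_k$. Each model receives a $*$-homomorphism from $\cA$, which we suppress in the notation, and $\|a\|_\omega$ is the supremum of $\|a\|_2$ over all models. By Proposition~\ref{her}(a), $\Gamma$ maps to the unitary group of $\cA$. By (R1), the maps $E_H,E_L,E_1$ are defined on $\cA$, as $\|\cdot\|_\omega$-limits of averages.

Lemma~\ref{gap}(b), with $m$ tending to infinity slowly, gives rational numbers $\rho_k>0$, $\rho_k\to0$, with the following property. In any model, a selfadjoint contraction which commutes with $H$ is represented by selfadjoint contractions $b_k$ with $\cE_{S_H}(b_k)\leq\rho_k$. Define
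$$
U_k(a)=\sup\|[a(v),b]\|_2\qquad(a\in C^*(F)).
$$
Here $(v,b)$ ranges over pairs in arbitrary tracial algebras such that the law of $v$ is in $\cT_k$ and $b$ is a selfadjoint contraction with $\cE_{S_H}(b)\leq\rho_k$. The laws of these pairs form an effective convex set.

For $a\in\cA$ put $U(a)=\lim_\omega U_k(a_k)$. This is the supremum of $\|[a,b]\|_2$ over all models and all selfadjoint contractions $b$ commuting with $H$. It is a $\Gamma$-invariant seminorm, since $H$ is normal. It follows that
$$
\cZ=\{a\in\cA\mid U(a)=0\text{ and $a$ commutes with }H\}
$$
is a \emph{commutative} $\Gamma$-invariant $C^*$-subalgebra. Its unit ball is closed for $\|\cdot\|_\omega$, and $y\in\cZ$.

\begin{lem}\label{center}
For each selfadjoint contraction $a\in\cA$ there is a selfadjoint contraction $a'\in\cA$ with $U(a')=0$ and $\|a-a'\|_\omega\leq4U(a)$.
\end{lem}

\begin{proof}
Fix $\alpha>U(a)$ and $j\geq1$. For $(v,b)$ as in the definition of $U_k$, consider the unitary $B=b+i\sqrt{1-b^2}$ and the map
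$$
\Theta(x)=\tfrac14E_{W^*(v)}(2x+BxB^*+B^*xB),\qquad x\in W^*(v).
$$
It is a positive contraction on $L^2$, and $\langle x-\Theta x,x\rangle=\frac14\|[B,x]\|_2^2$. So the selfadjoint contraction $x=\Theta^j(a_k(v))$ satisfies $\|[b,x]\|_2^2\leq4\max_{0\leq t\leq1}t^{2j}(1-t)\leq2/j$.

We claim that for $\omega$-almost all $k$ we have $\|x-a_k(v)\|_2\leq2\alpha$ for all $(v,b)$. Choose any pair for each $k$, and take the free product of $j$ copies of $W^*(v,b)$ amalgamated over $W^*(v)$. By freeness, $x$ is an average of the elements $E_{W^*(v)}(Wa_k(v)W^*)$, where $W=B_j^{\epsilon_j}\cdots B_1^{\epsilon_1}$ and $\epsilon_l\in\{0,\pm1\}$. The free products form a model, in which each $W$ commutes with $H$. Hence $\|WaW^*-a\|_2\leq2U(a)<2\alpha$ there, and the claim follows.

Fix such a $k$. Given $(v,b)$ and a further tuple $v'$ with law in $\cT_k$, apply the above to $(v\oplus v',b\oplus0)$. By Kaplansky's density theorem there is a selfadjoint contraction $a'\in C^*(F)$ with
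$$
j\,\|[a'(v),b]\|_2^2+\alpha^{-2}\|a'(v')-a_k(v')\|_2^2\leq13 .
$$
The left side is convex in $a'$. It is affine and continuous in the pair formed by the laws of $(v,b)$ and of $v'$, which ranges over a compact convex set. By the minimax theorem \cite{Fan}, a single $a'$ gives the bound $14$ for all pairs. Thus $U_k(a')^2\leq14/j$ and $\|a'-a_k\|_{(k)}\leq4\alpha$. Now let $j\to\infty$ and $\alpha\to U(a)$ slowly along $\omega$.
\end{proof}

The next lemma is the reason for the construction in Section 2.

\begin{lem}\label{max}
Let $0\leq a\in\cZ$, and suppose $\tau(a)\leq\mu$ in every model. Then $E_L(a)\leq\mu$ in every model.
\end{lem}

\begin{proof}
We may assume $a=E_L(a)$, so that $a$ commutes with $\Gamma$. Suppose $z=1_{(\mu,\infty)}(a)$ is non-zero in some model. We may take $M_k=W^*(v)$. Lift $z$ to projections, and take $N,q,q',v'$ from Proposition~\ref{her}(b).

The tuple $v\oplus v'$, in the corner of $M_2(N)$ given by $q\oplus q'$, has law in $\cT_k$ by convexity. In $L^2$ we have $qq'-z\to0$ and $qq'-q'\to0$, hence $v_sqq'-qq'v_s'\to0$. So the selfadjoint contraction with off-diagonal entries $qq'$ and $q'q$ commutes with $\Gamma$ in the limit. Since $U(a)=0$, it commutes with $a$. This means that $a_k(v)z-a_k(v')\to0$ in $L^2$. The tuples $v'$ define a model, so
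$$
\tau(az)=\lim_\omega\Tr(a_k(v'))\leq\mu\,\tau(z).
$$
This contradicts the definition of $z$.
\end{proof}

Let $f\in\cZ$ be a selfadjoint contraction fixed by $L_1$. The stabilizer of $e_1$ in $\GL_n(\F_2)$ lies in $L_1$. So we can define $f(\bv)$ for all non-zero $\bv\in\F_2^n$ by $f(ge_1)=g\cdot f$. If $\bv_l=0$, then $L^{(l)}$ fixes $f(\bv)$. Indeed, permutation matrices permute the column subgroups, and $x_{ij}(1)$ normalizes $L^{(l)}$ when $i,j\neq l$.

For linearly independent $\bv,\bw$ put
$$
t(\bv,\bw)=1-f(\bv)f(\bw)f(\bv+\bw),\qquad\err(f)=\sup_{\rm models}\tau(t(e_1,e_2)).
$$
Then $0\leq t\leq2$, and all the $t(\bv,\bw)$ are conjugate. Call $f$ a \emph{codeword} if $\err(f)=0$. Equivalently, $f^2=1$ and $f(\bv+\bw)=f(\bv)f(\bw)$. By (R5), $y$ is a codeword. By (R4), each $d_\sigma$ permutes the codewords, and $d_w$ fixes them when $w$ is a defining relator of $G$.

\begin{lem}\label{blr}
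If $n$ is large enough, there is $\eps_0>0$ such that:

{\rm (a)} every $f$ as above with $\err(f)\leq\eps_0$ is within $14\sqrt{\err(f)}$ of a codeword, in the norm $\|\cdot\|_\omega$;

{\rm (b)} distinct codewords are at distance at least $\frac12$.
\end{lem}

\begin{proof}
(a) Write $\eps=\err(f)$. Put $\bar f=E_1(f(e_2)f(e_1+e_2))$, and let $f^+$ be the truncation of $2\bar f$ to $[-1,1]$. Both are selfadjoint contractions in $\cZ$ fixed by $L_1$. We fix a model and view the elements of $\cZ$ as random variables.

For $\alpha,\beta\in[-1,1]$ we have $(\alpha-\beta)^2\leq2(1-\alpha\beta)$. So the vectors $\xi_j=f(e_j)f(e_j+e_1)-f$, $j\geq2$, satisfy $\|\xi_j\|_2^2\leq2\eps$. Also $E_1\xi_j=\bar f-f$. Since $|f^+-f|\leq2|\bar f-f|+(1-|f|)$ and $1-|f|\leq t(e_1,e_2)$, we get
\begin{equation}\label{move}
\|f^+-f\|_2\leq4\sqrt\eps .
\end{equation}

Put $m=n-2$, and let $\bw,\bv_1,\dots,\bv_m$ be linearly independent. Let $A$ be the mean of the $m$ variables $f(\bv_i)f(\bv_i+\bw)$. Let $B$ be the mean of $t(\bv_i,\bv_j+\bw)$ over $i\neq j$. Moving the vectors to $e_1,e_3,\dots,e_n$ and applying Lemma~\ref{avg} to the $\xi_j$, we get
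$$
\|A-\bar f(\bw)\|_2\leq\theta\sqrt{2\eps}.
$$
The variable $B$ is an average, over oriented perfect matchings of $\{1,\dots,m\}$, of means of $m/2$ terms. Each such mean is conjugate to the mean of $t(e_1,e_2),t(e_3,e_4),\dots,t(e_{m-1},e_m)$. So Lemmas~\ref{avg} and~\ref{max} give
$$
\|B\|_2\leq\theta\sqrt{2\eps}+\eps .
$$
On $[-1,1]^3$ we have $1-\alpha\beta\leq(1-\alpha\gamma)+(1-\beta\gamma)$, as one checks at the vertices. Take $\alpha=f(\bv_i)f(\bv_j+\bw)$, $\beta=f(\bv_j)f(\bv_i+\bw)$ and $\gamma=f(\bv_i+\bv_j+\bw)$, and average over $i\ne j$. This gives $1-A^2\leq\frac1m+2B$.

By Chebyshev's inequality, outside an event of probability at most $C(\theta^2+\eps)\eps$, with $C$ absolute, we have $|A|\geq0.9$ and $|A-\bar f(\bw)|\leq0.4$. Then $f^+(\bw)$ is the sign of $A$, and at least nine tenths of the terms of $A$ are non-zero and have this sign.

Apply this to the three families $(e_1;e_j)$, $(e_2;e_j+e_1)$ and $(e_1+e_2;e_j)$, where $3\leq j\leq n$. Outside the three events, some $j$ gives a term of the right sign in all three means. The product of these three terms is the square of $f(e_j)f(e_j+e_1)f(e_j+e_1+e_2)$. Hence $f^+(e_1)f^+(e_2)f^+(e_1+e_2)=1$ there. So $\err(f^+)\leq6C(\theta^2+\eps)\eps$, which is at most $\eps/2$ if $n$ is large and $\eps\leq\eps_0$. By \eqref{move}, the iterates of $f\mapsto f^+$ converge to a codeword within $14\sqrt\eps$ of $f$.

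(b) The product of two codewords is a codeword. So it suffices to compare a codeword $f$ with $1$. Consider the projections $q(\bv)=(1-f(\bv))/2$, and let $\mu$ be the supremum of $\tau(q(e_1))$ over all models. We have $q(e_1)\leq q(e_j)+q(e_j+e_1)$ for $j\geq2$. Average over $j$. By Lemmas~\ref{avg} and~\ref{max}, each of the two means has norm at most $\theta\sqrt\mu+\mu$ in $L^2$. Thus $\sqrt\mu\leq2\theta\sqrt\mu+2\mu$. If $\theta\leq\frac14$, then $\|1-f\|_\omega=2\sqrt\mu$ is $0$ or at least $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
For a selfadjoint contraction $a\in C^*(F)$ put
$$
Q_k(a)=U_k(a)+\sum_{s\in S_H\cup S_1}\|s\cdot a-a\|_{(k)}
+\sup_{\tau\in\cT_k}\big(1-\operatorname{Re}\tau(a\,(g_2\cdot a)(g_3\cdot a))\big).
$$
Let $Q$ be the limit of the $Q_k$ on $\cA$. It vanishes on codewords. Conversely, suppose $Q(a)\leq\alpha$. With $a'$ as in Lemma~\ref{center}, the element $f=E_1E_Ha'$ lies in $\cZ$ and is fixed by $L_1$. Moreover $\|f-a\|_\omega\leq C\alpha$, and hence $\err(f)\leq C\alpha$. For small $\alpha$, Lemma~\ref{blr} puts $a$ within $C\sqrt\alpha$ of a codeword.

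Let $\ell\geq2$ bound the lengths of the defining relators of $G$. Choose a rational $\lambda>0$ with $2\lambda\leq\eta$ and $(\ell+4)\lambda<\frac14$. Then choose a small rational $\alpha\in(0,\eta)$ with $C\sqrt\alpha<\lambda$. Call $a\in\Q(i)[F]$ \emph{good} if it is selfadjoint, $\|a\|<1$ in $C^*(F)$, and $Q_k(a)<\alpha$. For $\omega$-almost all $k$ the following hold, with distances measured by $\|\cdot\|_{(k)}$.
\begin{itemize}
\item[(1)] Two good elements are at distance less than $2\lambda$ or more than $\frac14$.
\item[(2)] If $a$ is good and $\sigma$ is a generator of $G$ or its inverse, then some good element is at distance less than $\lambda$ from $d_\sigma\cdot a$.
\item[(3)] If $a$ is good and $w$ is a defining relator of $G$, then $d_w\cdot a$ is at distance less than $2\lambda$ from $a$.
\item[(4)] Some good element $P_\emptyset$ is at distance less than $\lambda$ from $y$.
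\end{itemize}
Indeed, a sequence of good elements is at distance less than $\lambda$ from a codeword, and every codeword is represented by a sequence of good elements. So a sequence of counterexamples would contradict Lemma~\ref{blr}(b) or the remarks preceding that lemma. We fix one such $k$.

By Observation~\ref{re}, we can enumerate the good elements, and also the pairs of rational elements at distance less than $\lambda$. Define $P_{\sigma w}$ to be the first good element found at distance less than $\lambda$ from $d_\sigma\cdot P_w$. By (2) the search ends, so $w\mapsto P_w$ is computable. Take $\eps\leq\eps_k$ with $\eps^2\leq\rho_k$. Then (c) follows by induction on $|w|$.

By (1), being at distance at most $\frac14$ is an equivalence relation on good elements, with classes of diameter at most $2\lambda$. Since $4\lambda<\frac14$, each letter $\sigma$ induces through (2) a well defined map on the classes. Applying in turn the letters of a defining relator, or of $\sigma\sigma^{-1}$, moves a good element by less than $(\ell+2)\lambda$, by (3). So $G$ acts on the set of classes, and $P_w$ lies in the image of the class of $P_\emptyset$ under $w$. This proves (a).

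For (b), let $v=u\oplus u'$, and let $b$ be the matrix exchanging the two summands. Then $\cE_{S_H}(b)\leq\rho_k$. Hence $\|P_w(u)-P_w(u')\|_2=\|[P_w(v),b]\|_2\leq U_k(P_w)<\eta$.
\end{proof}

\section{The set of computable moments in a type II$_1$ factor}

It remains to choose $G$. The construction below is a variant of the classical simulation of counter machines in semigroups, as in \cite{Gu}. We say that $\nu$ \emph{halts} if the $\nu$-th Turing machine halts on the empty input.

\begin{lem}\label{seed}
There are a finitely presented group $G$ and words $J_\nu$, $w_{\nu,j}$, computable from $\nu,j\in\N$, such that:

{\rm (a)} $J_\nu\neq1$ in $G$, and if $\nu$ halts then $J_\nu\ne1$ in some finite quotient of $G$;

{\rm (b)} if $\nu$ does not halt, then $w_{\nu,j}=1$ for $j\in\Omega_0$ and $w_{\nu,j}=J_\nu$ for $j\in\Omega_1$.
\end{lem}

\begin{proof}
We use deterministic counter machines. In one step such a machine reads its state and which counters are empty, changes its state, and adds $0$ or $\pm1$ to each counter. They can simulate Turing machines.

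The \emph{sender}, on input $\nu$, simulates the $\nu$-th machine and halts if it does. Meanwhile it enumerates $\Omega_0$ and $\Omega_1$. When a number $l$ appears in $\Omega_\iota$, it emits the signals $\mathsf{up}^l$, $\mathsf{test}_\iota$, $\mathsf{down}^l$, $\mathsf{reset}$, at most one signal per step.

The \emph{receiver} has two counters. It starts either \emph{idle}, with empty counters, in which case it ignores all signals, or \emph{live}, with counters $(j,0)$. A live receiver acts as follows.
\begin{itemize}
\item On $\mathsf{up}$ it moves a unit from the first counter to the second, or raises a flag if the first is empty.
\item On $\mathsf{down}$ it moves a unit back, if there is one. On $\mathsf{reset}$ it lowers the flag.
\item It ignores $\mathsf{test}_\iota$ unless the first counter is empty and the flag is down, that is, unless $l=j$. In that case it rejects if $\iota=0$. If $\iota=1$, it uses the following $\mathsf{down}$ signals to erase the second counter, and becomes idle on $\mathsf{reset}$.
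\end{itemize}

Run the two in lockstep as one machine, which stops when the sender halts or the receiver rejects. Let $c_\nu$ and $c_{\nu,j}$ be the initial configurations with idle and with live receiver. The run from $c_\nu$ never rejects, and is finite if $\nu$ halts. If $\nu$ does not halt, then the run from $c_{\nu,j}$ rejects for $j\in\Omega_0$, and for $j\in\Omega_1$ it agrees from some time on with the run from $c_\nu$.

Take the direct product of the free monoid on the states, the free monoid on one letter $t$, and, for each counter $l$, the free monoid on $A_l,X_l,Z_l$. Encode a configuration with state $\mathsf q$ and counters $n_l$ as $\mathsf q\prod_lA_lX_l^{n_l}Z_l$. For each instruction impose the relation $\mathsf q\prod_lV_l=t\,\mathsf q'\prod_lV_l'$. Here $V_l$ is $A_lZ_l$ or $A_lX_l$, according as the counter is read as empty or not. The word $V_l'$ is $V_l$, with an $X_l$ inserted or deleted after $A_l$ if the instruction says so. Let $\Pi$ be the resulting finitely presented monoid.

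Applied to a word $t^mc$ with $c$ a configuration, a relation makes one step forward and raises $m$, or one step backward and lowers $m$. The machine is deterministic, so every word equal to $c_\nu$ in $\Pi$ has the form $t^mc$, where the run from $c$ meets the run from $c_\nu$. No such $c$ is rejecting. If the run from $c_\nu$ stops after $m_0$ steps, then $c$ reaches the same final configuration in $m_0-m\leq m_0$ steps. In that case there are only finitely many such words.

Let $R_0$ be the quotient of $\F_2[\Pi]$ by the rejecting states. The elements of $\Pi$ which do not divide $c_\nu$ span an ideal of $\F_2[\Pi]$ containing the rejecting states. The corresponding quotient of $R_0$ has $c_\nu\neq0$, and it is finite if $\nu$ halts. If $\nu$ does not halt, then in $R_0$ we have $c_{\nu,j}=0$ for $j\in\Omega_0$ and $c_{\nu,j}=c_\nu$ for $j\in\Omega_1$. Now take $G=\St_4(R_0)$, $J_\nu=x_{12}(c_\nu)$ and $w_{\nu,j}=x_{12}(c_{\nu,j})$. The Steinberg commutator relations express these elements as computable words.
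\end{proof}

From now on $\Gamma=\langle S\mid\cR\rangle$ is the group attached to this $G$ in Section~3. For each $s\in S$ take two selfadjoint indeterminates $Y_s,Y_s'$, and put $Z_s=Y_s+iY_s'$. For a reduced word $g\in F$, define $g(Z)$ by substituting $Z_s$ for $s$ and $Z_s^*$ for $s^{-1}$.

Fix $\nu$, and let $d$ bound the lengths of $y_{J_\nu}$ and of the relators in $\cR$. With $|a|^2=a^*a$, consider the polynomials
$$
p_0=\sum_{s\in S}(Z_s^*Z_s-1)^{2d}+\sum_{r\in\cR}|r(Z)-1|^2,\qquad
p_{\nu,M}=Mp_0+\tfrac32-|y_{J_\nu}(Z)-y(Z)|^2 .
$$

\begin{obs}\label{neg}
If $u$ is a unitary tuple with $\df(u)=0$ and $\tau(y_{J_\nu}(u)y(u)^*)=0$, then the trace of $p_{\nu,M}$ at $Z=u$ is $-\frac12$.
\end{obs}

\begin{prop}\label{pa}
Suppose that $\nu$ does not halt. Then $p_{\nu,M}$ has property {\rm (a)} of Theorem~\ref{main} for all large integers $M$.
\end{prop}

\begin{proof}
Write $J=J_\nu$. Apply Theorem~\ref{threshold} with $\eta=1/(20(|J|+3))$, and take $\eps$ rational. Let $X$ be an $O$-computable tuple with $\tau(p_{\nu,M}(X))<0$. We write $Z_s$ also for the corresponding operators, and put $\beta=\tau(p_0(X))$.

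By H\"older's inequality, $M\beta<\|y_J(Z)-y(Z)\|_2^2\leq C(1+\beta)$. So $\beta<C/(M-C)$, with $C$ independent of $X$. Write $Z_s=u_s|Z_s|$ with $u_s$ unitary. Since $|Z_s-u_s|\leq|Z_s^*Z_s-1|$, we have $\|Z_s-u_s\|_{2d}\leq\beta^{1/2d}$. By H\"older's inequality again, $\|g(Z)-u_g\|_2\leq C\beta^{1/2d}$ for $|g|\leq d$. Thus, if $M$ is large enough, independently of $X$,
$$
\df(u)\leq\eps,\qquad\max_s\|Z_s-u_s\|_2\leq\eps/2,\qquad\|y_J(u)-y(u)\|_2\geq1 .
$$

Let $\cD$ be the set of laws of unitary tuples $u'$, in tracial algebras containing $W^*(X)$, with $\df(u')\leq\eps$ and $\max_s\|Z_s-u_s'\|_2\leq\eps/2$. It contains the law of $u$. Given an integer bound for the norms of the entries of $X$, the set $\cD$ is effective relative to $O$. Put
$$
\phi_j(u')=\|P_{w_{\nu,j}}(u')-P_\emptyset(u')\|_2 .
$$
The square of $\phi_j$ is a rational linear function of the law, computable from $j$.

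Amalgamating over $W^*(X)$, we can realize each law in $\cD$ by a tuple within $\eps$ of $u$. By Theorem~\ref{threshold}(b), $\phi_j$ stays within $2\eta$ of $\phi_j(u)$ on $\cD$. So for every $j$ at least one of the two statements
$$
\phi_j<\tfrac23\ \text{ on }\cD,\qquad\qquad\phi_j>\tfrac13\ \text{ on }\cD
$$
is true. Using $O$ and Observation~\ref{re}, search until one of them is confirmed, and output $0$ or $1$ accordingly. This procedure ends for every $j$.

If $j\in\Omega_0$, then $\phi_j(u)\leq\eta$ by Theorem~\ref{threshold}(a), so the output is $0$. If $j\in\Omega_1$, then $\phi_j(u)\geq1-(|J|+3)\eta>\frac23$ by Theorem~\ref{threshold}(a) and (c), so the output is $1$. Hence $O$ is of PA degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F_2$ be the free group of rank two. For each $\nu$ let $\cK_\nu$ be the set of laws of tuples $u$ as in Observation~\ref{neg} such that all members of $\Sigma$ hold in the II$_1$ factor $W^*(u)*L(F_2)$.

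By Kaplansky's theorem, the last condition may be tested on selfadjoint elements of $\Q(i)[F*F_2]$. Moments in a free product are computable polynomials in the moments of $u$. So $\cK_\nu$ is effective, uniformly in $\nu$, and the set of $\nu$ with $\cK_\nu=\emptyset$ is recursively enumerable.

Suppose $\nu$ halts, and let $\bar G$ be a finite quotient of $G$ in which $J_\nu\neq1$. Reducing the matrix entries to $\F_2[\bar G]$ gives a finite quotient $\bar\Gamma$ of $\Gamma$ in which $y_{J_\nu}\neq y$. The group $\bar\Gamma*F_2$ is residually finite, so its von Neumann algebra satisfies every matrix trace inequality. Hence the regular representation of $\bar\Gamma$ gives a point of $\cK_\nu$.

The set of $\nu$ which do not halt is not recursively enumerable. Therefore $\cK_\nu\neq\emptyset$ for some $\nu$ which does not halt. For this $\nu$ and a large $M$, the polynomial $p=p_{\nu,M}$ satisfies (a) by Proposition~\ref{pa}, and (b) by Observation~\ref{neg}.
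\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Assume (i), and take $p$ from Theorem~\ref{main}. Its trace is negative at some bounded tuple, so it is not cyclically equivalent to a weak limit of sums of squares. By (i), its trace is negative at an $O$-computable tuple. So $O$ is of PA degree.

Assume (ii), and consider a selfadjoint entire series which is not equivalent to such a limit. By \cite[Theorem 1.1]{Ra}, its trace is negative at some tuple $X$. Fix an integer bound for the norms of the entries of $X$. On the laws of tuples with this bound, the trace of the series is continuous. So finitely many rational inequalities cut out a non-empty effective set of laws on which it is negative. The nested dyadic boxes which have not been excluded form an infinite, computable, computably bounded tree, and every path through it determines a point of this set. The oracle $O$ computes a path. The GNS construction then gives an $O$-computable tuple at which the series has negative trace.
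\end{proof}

\begin{proof}[Proof of Corollary~\ref{group}]
The group $\Gamma$ is finitely presented, and it has property (T) by (R1). Take any $\nu$ which does not halt, and $p=p_{\nu,M}$ as in Proposition~\ref{pa}. Since $J_\nu\neq1$ in $G$, we have $y_{J_\nu}\neq y$ in $\Gamma_0$, hence in $\Gamma$. By Observation~\ref{neg}, $p$ fails in $L(\Gamma)$.

In a computably presented algebra, tuples of rational polynomials in the generators are computable. By Kaplansky's theorem, $p$ therefore holds in the whole algebra. It then holds in every tracial ultraproduct of such algebras, and in all subalgebras of these. So $L(\Gamma)$ is not one of them.
\end{proof}

\end{document}
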